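# Recognizing graphs by the principal Terwilliger module: an exact criterion for trees and sharp rates for random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which rooted trees are recognized, among all connected graphs, by their principal Terwilliger module. This corrects and sharpens a theorem of Li, Fan, Ito, Karimi and Xu. We then pass from trees to all graphs. The proportion of connected graphs on $n$ vertices that fail to be recognized at some root is $(1/2+o(1))^n$. The proportion whose Terwilliger algebra is not the full matrix algebra at some root is also $(1/2+o(1))^n$, which is the sharp form of a conjecture of Koolen. Over the integers the corresponding proportion is $(3/4+o(1))^n$.

## 1. Introduction

Let $\Gamma$ be a finite connected simple graph with vertex set $X$, adjacency matrix $A$ and root $x$. Identify the vertices with the standard basis of $V=\mathbb C^X$. Let $X_i$ be the set of vertices at distance $i$ from $x$, called *level $i$*, and let $E_i$ be the coordinate projection onto it.

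The *Terwilliger algebra* $T=T(x)$ is the complex algebra generated by $A$ and the $E_i$. Write $T_{\mathbb Z}(x)$ for the ring they generate. The *standard module* is $V$, and the *principal module* is $W=Tx$.

For a second connected rooted graph $(\Gamma',x')$, we write $W\cong W'$ if a linear bijection $\varphi:W\to W'$ intertwines $A$ with $A'$ and each $E_i$ with $E_i'$. We always scale so that $\varphi x=x'$. Then $\varphi(tx)=t'x'$ for every polynomial $t$ in the generators. The map $\varphi$ is an isometry, because $\langle tx,sx\rangle x=E_0s^*tx$. The vector $\sigma=\sum_iE_iA^ix$ counts shortest paths from $x$, so

$$\varphi\sigma=\sigma',\quad\text{and all entries of $\sigma$ and $\sigma'$ are positive integers.}\tag{1}$$

We call $(\Gamma,x)$ **recognized** if $W\cong W'$ implies $(\Gamma,x)\cong(\Gamma',x')$. Here $\Gamma'$ may have any number of vertices.

### Previous results

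Li, Fan, Ito, Karimi and Xu [1] proved that for a tree, $W$ is spanned by the orbit sums of $\operatorname{Aut}(\Gamma,x)$. In particular, $T=\operatorname{End}(V)$ for asymmetric rooted trees. They also proved that $W$ distinguishes any two non-isomorphic rooted trees. They asked which graphs are determined by their standard module, and recorded Koolen's conjecture that almost all graphs have $T(x)=\operatorname{End}(V)$ for every $x$. Xu, Ito and Li [2] later determined when the algebra of a tree equals the centralizer algebra of $\operatorname{Aut}(\Gamma,x)$.

Theorem 5 of [1] asserts that every rooted tree is recognized. This needs a correction. The complete binary tree of depth two and the 4-cycle both have a three-dimensional principal module, on which $A$ is tridiagonal with zero diagonal and off-diagonal entries $\sqrt2,\sqrt2$. Identity (17) of [1], used there to exclude cycles, holds in every graph.

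The closest results for random graphs are the following.

- O'Rourke and Touri [3, Corollary 1] proved that for every $\alpha>0$, with probability $1-O(n^{-\alpha})$, every vertex of $G(n,1/2)$ is a cyclic vector of $A$. The matrices $A^iE_0A^j$ then span $\operatorname{End}(V)$. So the qualitative form of Koolen's conjecture follows from their work.
- Xiang [4] proved that $G(n,1/2)$ is determined by its generalized spectrum with probability tending to one.
- Lu [5] proved that the lattice generated from the all-ones vector by the adjacency and degree matrices is typically saturated at all primes. He obtained identification by tree homomorphism counts with probability at least $1-n^{-3/20+o(1)}$.

The last two results concern different invariants, built on the all-ones vector. We use none of [1]–[5] in our proofs.

### New results

In a rooted tree, the *type* of a vertex is the isomorphism class of the rooted subtree formed by it and its descendants. A vertex is *repeated* if it has a sibling of the same type.

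**Theorem 1.** Let $(\Gamma,x)$ be a rooted tree.

- **(a)** If $W\cong W'$, then $|X'|\le|X|$, with equality if and only if $(\Gamma',x')\cong(\Gamma,x)$.
- **(b)** $(\Gamma,x)$ is recognized if and only if no repeated vertex is a proper descendant of a repeated vertex.

Consequently, almost every tree is recognized at no root.

General graphs behave in the opposite way.

**Theorem 2.** Let $\Gamma$ be uniformly random among the connected graphs on $\{1,\dots,n\}$. Then:

- **(a)** $\mathbb P\big(T(x)\ne M_n(\mathbb C)\text{ for some }x\big)=(1/2+o(1))^n$.
- **(b)** $\mathbb P\big((\Gamma,x)\text{ is not recognized for some }x\big)=(1/2+o(1))^n$.
- **(c)** $\mathbb P\big(T_{\mathbb Z}(x)\ne M_n(\mathbb Z)\text{ for some }x\big)=(3/4+o(1))^n$.

The same estimates hold for one fixed root. Part (b) also holds for recognition by the standard module.

Thus full matrix generation and recognition extend from trees to all but an exponentially small proportion of graphs, at all roots simultaneously, and each exponential rate is exact. To my knowledge, the criterion in Theorem 1(b) and the three rates in Theorem 2 are new.

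## 2. Trees

In any rooted graph, a *parent* of a vertex is a neighbour on the preceding level. Children and descendants are defined accordingly. Put $R=\sum_iE_{i+1}AE_i$ and $L=R^{\mathsf T}$.

We use a nonnegative variant of the key lemma of [1]. For a rooted graph of depth $D$ and positive integers $K_i$, define
$$w_{D+1}=0,\qquad w_i=E_i+Lw_{i+1}^{K_i}R .$$
Each $w_i\in T$ is symmetric, entrywise nonnegative, and supported on level $i$. In a tree it is diagonal, with entries
$$w(y)=1+\sum_{z\text{ child of }y}w(z)^{K_i}.$$

Distinct finite multisets of positive integers have distinct $K$-th power sums for all large $K$. So, given finitely many trees of depth $D$, we can choose $K_D,\dots,K_0$ in turn so that vertices on the same level have equal values of $w$ exactly when they have equal types. We make such a choice. On a given level we write $w(\alpha)$ for the value on type $\alpha$.

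### Proof of Theorem 1(a)

By (1), the depths agree. The matrix $\sum_iE_iAE_i$ vanishes in $\Gamma$, so its counterpart in $\Gamma'$ kills $\sigma'$. Hence $\Gamma'$ has no edge inside a level. Also
$$|X'|\le\|\sigma'\|^2=\|\sigma\|^2=|X|.$$
Equality holds exactly when every non-root vertex of $\Gamma'$ has one parent, that is, when $\Gamma'$ is a tree. In that case choose the $K_i$ for both trees. Applying $\varphi$ to $w_0x=w(x)x$ gives $w(x)=w(x')$, so the rooted trees are isomorphic. ∎

### Proof of Theorem 1(b): necessity

Suppose a repeated vertex $z$, of type $\beta$, is a proper descendant of a repeated vertex $y$. Let $p_1$ be the parent of $z$. An automorphism exchanging $y$ with a sibling sends $p_1$ to a vertex $p_2\ne p_1$.

Delete two child subtrees of type $\beta$ at each of $p_1$ and $p_2$. Add one new copy of $\beta$, with its root joined to both $p_1$ and $p_2$. Call the resulting graph $\Gamma'$.

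Define an isometry $\iota:\mathbb C^{X'}\to\mathbb C^X$ by fixing the old vertices and sending each new vertex to half the sum of its four deleted copies. Then $\iota^{\mathsf T}A\iota=A'$ and $\iota^{\mathsf T}E_i\iota=E_i'$.

Every vector of $W$ is invariant under $\operatorname{Aut}(\Gamma,x)$, so it is constant on each quadruple of copies. Hence $\iota\iota^{\mathsf T}$ is the identity on $W$. It follows that $\iota^{\mathsf T}$ restricts to an isomorphism $W\to W'$, although $|X'|<|X|$. ∎

### Proof of Theorem 1(b): sufficiency

Call a type *rigid* if no proper descendant of its root is repeated. By hypothesis, every repeated vertex of $\Gamma$ has rigid type.

Let $\varphi:W\to W'$ be an isomorphism. Call a vertex of $\Gamma'$ *plain* if each of its proper descendants has exactly one parent. By downward induction, a plain vertex on level $i$ is an eigenvector of $w_i'$.

**Claim.** Let $\alpha$ be a type on level $i$ of $\Gamma$. Let $u\in E_i'W'$ be nonzero and nonnegative, with $w_i'u=w(\alpha)u$. If $\alpha$ is rigid or $u$ is a vertex, then every vertex in $\operatorname{supp}u$ is plain.

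We use downward induction on $i$, the case $i=D$ being trivial. Let $\mu_\beta$ be the number of children of type $\beta$ of a vertex of type $\alpha$. The vector $\varphi^{-1}u$ is supported on vertices of type $\alpha$. Split $R\varphi^{-1}u$ by type. The pieces lie in $W$, since they are its components in the eigenspaces of $w_{i+1}$. Applying $\varphi$, we get
$$v:=R'u=\sum_{\mu_\beta>0}v_\beta,\qquad w'_{i+1}v_\beta=w(\beta)v_\beta,\qquad L'v_\beta=\mu_\beta u,\qquad\|v_\beta\|^2=\mu_\beta\|u\|^2 .$$

We show, in decreasing order of $w(\beta)$, that $v_\beta$ is the restriction of $v$ to a set of plain vertices. The components already treated are nonnegative and orthogonal, so they have disjoint supports. Subtracting them from $v$ leaves a nonnegative vector $\tilde v$. Therefore
$$v_\beta=\lim_{k\to\infty}\big(w'_{i+1}/w(\beta)\big)^k\tilde v\ \ge 0.$$

Suppose $\beta$ is not rigid. Then $\mu_\beta=1$ and $\alpha$ is not rigid, so $u$ is a vertex. The equation $L'v_\beta=u$ shows that the entries of $v_\beta$ sum to at most $1$. Since $\|v_\beta\|=1$, the vector $v_\beta$ is a vertex.

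So the induction hypothesis applies to $v_\beta$ whether or not $\beta$ is rigid. Each $z\in\operatorname{supp}v_\beta$ is plain, and hence is an eigenvector of $w'_{i+1}$. Its eigenvalue is $w(\beta)$, because $\langle z,v_\beta\rangle\neq0$. Thus $z$ is orthogonal to the other components, and $v_\beta(z)=v(z)$, as required.

Now let $z$ be a child of a vertex of $\operatorname{supp}u$. It lies in some $\operatorname{supp}v_\beta$ and is plain. It remains to show that $z$ has one parent. If $u$ is a vertex, this follows from $L'v_\beta=\mu_\beta u$ and $v_\beta\geq0$. If $\alpha$ is rigid, then $\mu_\beta=1$, and every parent $p$ of $z$ satisfies
$$u(p)\ge v_\beta(z)=v(z)=\sum_{p'\text{ parent of }z}u(p')>0.$$
Again there is only one parent. This proves the claim.

Taking $u=x'$ shows that every non-root vertex of $\Gamma'$ has one parent. By the proof of (a), $(\Gamma',x')\cong(\Gamma,x)$. ∎

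For the last assertion of Theorem 1 we use Schwenk's theorem [6]: almost every tree contains any prescribed rooted tree as a limb, that is, attached to the rest only at its root. Take the complete binary tree of depth three. Any root $x$ lies outside one of its two subtrees of depth two, and that subtree violates the condition in (b).

## 3. Counting over all fields at once

From now on $n$ is large, logarithms have base two, and $m=\lfloor n^{2/3}\rfloor$. A *field* means $\mathbb C$ or $\overline{\mathbb F}_\ell$ for a prime $\ell$. A probability is *negligible* if it is $2^{-\omega(n)}$.

A matrix over $\mathbb Z[t_1,\dots,t_d]$, with $d\ge1$, is *tame* if its dimensions and the degrees of its entries are $n^{O(1)}$, and the absolute values of the coefficients of each entry sum to at most $2^{n^{O(1)}}$. Minors, adjugates, and sums and products of polynomially many tame matrices are tame. The implied constants will be uniform in every application.

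The first lemma adapts Nelson's zero-pattern argument [7], which extends that of Rónyai, Babai and Ganapathy [8].

**Lemma 3.** Let $H_1,\dots,H_s$ be tame matrices in $d$ variables, with $s=n^{O(1)}$. As $F$ ranges over all fields and $t$ over $F^d$, the vector $(\operatorname{rk}H_i(t))_i$ takes $n^{O(d)}$ values.

*Proof.* Let there be $K$ values. Trivially $K\le 2^{n^{O(1)}}$. For each value $\pi$ choose a witness $(F_\pi,t_\pi)$. For each $i$ choose a minor of $H_i$ of order $\pi_i$ that is nonzero at $t_\pi$, and let $g_\pi\in\mathbb Z[t]$ be the product of these minors. Then $g_\pi(t_\pi)\ne0$, and $g_\pi(t_{\pi'})\ne0$ implies $\pi\le\pi'$ coordinatewise.

No nonempty sum $\sum\pm g_\pi$ over distinct $\pi$ is zero, as one sees by evaluating at the witness of a minimal $\pi$ in the sum. So the $2^K$ subset sums of the $g_\pi$ are distinct. They involve a common set of $n^{O(d)}$ monomials, with coefficients bounded by $2^{n^{O(1)}}$. Hence $K\le n^{O(d)}$. ∎

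The next lemma is a version, with parameters, of Odlyzko's observation [9] that a subspace of codimension $\rho$ contains at most a $2^{-\rho}$ fraction of the discrete cube. We write $\operatorname{col}$ for column space.

**Lemma 4.** Let $H,K$ be tame matrices and $g$ a tame vector in $d$ variables. Let $\xi$ be a uniform $0/1$ vector. The probability that, for some field $F$ and some $t\in F^d$,
$$H(t)\xi+g(t)\in\operatorname{col}K(t)\quad\text{and}\quad\operatorname{rk}[K(t)\ H(t)]-\operatorname{rk}K(t)\ge\rho$$
is at most $n^{O(d)}2^{-\rho}$.

*Proof.* Let $S$ be the set of $j$ such that column $j$ of $H(t)$ is not in the span of $\operatorname{col}K(t)$ and the earlier columns. Then $|S|\ge\rho$. By Lemma 3 there are $n^{O(d)}$ possibilities for $S$.

Fix $S$ and the bits of $\xi$ outside $S$. Put $g'=g+\sum_{j\notin S}\xi_jH_j$, where $H_j$ is column $j$. The columns indexed by $S$ are independent modulo $\operatorname{col}K(t)$. So, for $j\in S$,
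$$\xi_j=0\iff g'(t)\in\operatorname{col}[K(t)\ H_{S\setminus j}(t)].$$
Thus $\xi_S$ is determined by the ranks of $2|S|$ tame matrices. By Lemma 3, only $n^{O(d)}$ of its $2^{|S|}$ values can occur. ∎

Call a symmetric $0/1$ matrix of order at most $n$ *good* if all its eigenspaces, over all fields, have dimension at most $m$. If $B$ is good and $f\neq0$ is a polynomial, then $\dim\ker f(B)\le m\deg f$. Recall that a symmetric matrix of rank $r$, in any characteristic, has a nonsingular principal submatrix of order $r$.

**Lemma 5.** The adjacency matrix $B$ of a uniformly random graph on a given set of at most $n$ vertices is good, except with negligible probability.

*Proof.* Suppose $B-\lambda$ has corank $j>m$. Choose a nonsingular principal submatrix, indexed by $I$, whose complement $S$ has size $j$. Fix $S$ and all entries outside $S\times S$.

For distinct $y,z\in S$, the minor of $B-\lambda$ with rows $I\cup\{y\}$ and columns $I\cup\{z\}$ vanishes. Hence $B_{yz}=0$ exactly when this minor still vanishes after its $(y,z)$ entry is replaced by zero. The modified minors are fixed tame polynomials in $\lambda$. By Lemma 3 there are only $n^{O(1)}$ possibilities for $B_{S,S}$. The total probability is at most
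$$\sum_{j>m}n^{j+O(1)}2^{-\binom j2}=2^{-\Omega(n^{4/3})}.\qquad∎$$

**Lemma 6.** Let $B$ be good and $1\le k\le n$. There is a list of $n^{O(km)}$ pairs $(J,\Psi)$ with the following properties.

- Each $\Psi$ is a tame matrix with $k$ columns, in $O(km)$ variables, whose rows indexed by $J$ form the identity matrix.
- Every $k$-dimensional $B$-invariant subspace, over any field, equals $\operatorname{col}\Psi(t)$ for some pair in the list and some $t$.

*Proof.* Such a subspace has a Jordan basis satisfying $(B-\lambda_j)\psi_j=\theta_j\psi_{j-1}$, with $\psi_0=0$. For each $j$ choose $I=I_j$ such that $|I^c|\le m$ and $(B-\lambda_j)_{I,I}$ is nonsingular. Let $\delta_j$ be the inverse of its determinant. Then
$$\psi_j|_I=\delta_j\operatorname{adj}\big((B-\lambda_j)_{I,I}\big)\big(\theta_j\psi_{j-1}|_I-B_{I,I^c}\,\psi_j|_{I^c}\big).$$
Treat $\lambda_j,\theta_j,\delta_j$ and the entries of $\psi_j|_{I^c}$ as independent variables. The recursion then defines a tame matrix $\Psi^0$.

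Choose $k$ rows $J$ on which the basis is nonsingular. Multiply $\Psi^0$ on the right by $\delta\operatorname{adj}(\Psi^0_J)$, where $\delta$ is one more variable, and overwrite the rows in $J$ by the identity. At the intended parameter values, with $\delta=1/\det\Psi^0_J$, the overwriting changes nothing. There are $n^{O(km)}$ choices of $I_1,\dots,I_k,J$. ∎

## 4. Invariant subspaces of a random graph

Since $G(n,1/2)$ is connected with probability $1-o(1)$, we may work in $G(n,1/2)$ and intersect the events of Theorem 2 with connectedness.

Fix $0<\varepsilon\le1/10$ and a root $x$. Implied constants may depend on $\varepsilon$. Condition on the neighbourhood $Y_1$ of $x$, and put $Y_2=X\setminus(Y_1\cup\{x\})$. Let $a=|Y_1|$ and $b=|Y_2|$, and **assume in this section that $a,b\ge\varepsilon n$.** The adjacency matrix of $\Gamma-x$ is
$$M=\begin{pmatrix}B_1&C\\C^{\mathsf T}&B_2\end{pmatrix},$$
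where $B_1,B_2,C$ are independent and uniform.

A *submodule* over a field $F$ is an $M$-invariant subspace $U=U_1\oplus U_2$ with $U_i\subseteq F^{Y_i}$. Its annihilator $U^\perp$ for the standard bilinear form is also a submodule. We write $k_i=\dim U_i$.

**Proposition 7.** Except with negligible probability, every submodule over every field has dimension or codimension at most $2\log n$.

*Proof.* By Lemma 5 we may fix good $B_1,B_2$. Put $r=\lceil2/\varepsilon\rceil$. Let $\mathcal E_k$ be the event that, over some field, there are $B_i$-invariant subspaces $P_i$ with
$$\dim P_2=k,\qquad CP_2\subseteq P_1,\qquad\dim P_1\le\min(a/2,\ rk/2).$$

Suppose $\mathcal E_k$ holds. Write $P_2=\operatorname{col}\Psi(t)$ as in Lemma 6, and index its columns $\psi_j$ by $j\in J$. Then
$$y_j:=C\psi_j=c_j+g_j(t),$$
where $c_j$ is column $j$ of $C$, and $g_j$ involves only columns of $C$ outside $J$.

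For $G\subseteq J$, let $P_G\subseteq P_1$ be the $B_1$-invariant subspace generated by the $y_j$ with $j\in G$. Starting from $G=\emptyset$, add an index whenever doing so increases $\dim P_G$ by at least $r$. The process stops with $|G|\le k/2$. For each $j\in J\setminus G$ there is then a monic polynomial $f_j$ of degree $r$ such that
$$f_j(B_1)\big(c_j+g_j(t)\big)\in P_G.\tag{2}$$
Modulo $P_G$, the matrix $f_j(B_1)$ has rank at least $a-rm-a/2\ge a/4$.

There are $n^{O(km)}$ choices of $(J,\Psi,G)$. Fix one, and condition on the columns of $C$ not indexed by $J\setminus G$. Now $P_G$ is the column space of the tame matrix $(B_1^iy_j)_{0\le i<a,\,j\in G}$. Apply Lemma 4 to the whole system (2). The parameters are $t$ and the coefficients of the $f_j$, and we may take $\rho=ka/8$. This gives
$$\mathbb P(\mathcal E_k)\le n^{O(km)}2^{-ka/8}\le2^{-\varepsilon kn/9}.$$
So, except with negligible probability, no $\mathcal E_k$ with $k>\log n$ occurs. The same holds with the two blocks exchanged.

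Now take a submodule $U$. Replacing it by $U^\perp$ if necessary, assume $k_1\le a/2$. If $k_2>b/2$, then $rk_2/2\ge n/2\ge k_1$, so $\mathcal E_{k_2}$ occurs, which is excluded. Hence $k_2\le b/2$. If $k=\max(k_1,k_2)$ exceeded $\log n$, then $\mathcal E_k$ or its exchanged version would occur. So $\dim U\le2\log n$. ∎

**Proposition 8.**

1. Except with probability $2^{-\min(a,b)+o(n)}$, there is no nonzero proper submodule over any field.
2. Except with probability $2^{-n+o(n)}$, for every submodule $U$ over every field, one of $U,U^\perp$ has dimension at most $2\log n$ and lies in a single block.

*Proof.* Fix good $B_1,B_2$ and dimensions with $1\le k_1+k_2\le2\log n$. Lemma 6 describes $U_1,U_2$ with $n^{O(m\log n)}=2^{o(n)}$ choices and $O(m\log n)$ parameters.

The conditions $CU_2\subseteq U_1$ and $C^{\mathsf T}U_1\subseteq U_2$ form a system as in Lemma 4, in the entries of $C$. They say that $C$ is annihilated by $U_1^\perp\otimes U_2+U_1\otimes U_2^\perp$. The intersection of these two summands lies in $U_1\otimes U_2$. So the system has rank at least
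$$(a-k_1)k_2+k_1(b-k_2)-k_1k_2.$$
Such a submodule therefore exists with probability at most $2^{-k_2a-k_1b+o(n)}$, uniformly in $k_1,k_2$. For (1), sum over all the pairs $(k_1,k_2)$. For (2), sum over those with $k_1,k_2\ge1$. Then apply Proposition 7. ∎

The next two lemmas deal with submodules lying in a single block.

**Lemma 9.** Except with probability $2^{-n+o(n)}$, no nonzero $M$-invariant subspace, over any field, is supported on a set of at most $\sqrt n$ vertices.

*Proof.* Such a subspace contains an eigenvector $v$, with support $S$ of size at most $\sqrt n$. The equations $(Mv)_y=0$, for $y\notin S$, are $n-1-|S|$ independent linear equations in the edges leaving $S$. They have $|S|$ parameters. Apply Lemma 4 and sum over the $2^{o(n)}$ sets $S$. ∎

Put $h=\lfloor\log\log n\rfloor$.

**Lemma 10.** Except with negligible probability, $Cv\ne0$ for every $v$ of either of the following kinds.

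1. An eigenvector of $B_2$ with more than $\sqrt n$ nonzero coordinates, over a field of characteristic $0$ or greater than $h$.
2. A vector in $(\mathbb Z/q)^{Y_2}$, where $q$ is a prime power with $h<q\le h^2$, that has at least $n^{1/3}$ unit coordinates and satisfies $f(B_2)v=0$ for some monic $f$ of degree at most $2\log n$.

The same holds with the blocks exchanged.

*Proof.* Fix a good $B_2$, and let $c$ be a uniform $0/1$ row. Suppose $v\in(\mathbb Z/q)^{Y_2}$ has $s$ unit coordinates. The standard Fourier argument, with Hölder's inequality, gives
$$\mathbb P(c\cdot v=0)\le\frac1q\sum_{j=0}^{q-1}|\cos(\pi j/q)|^s\le\frac1q+\int_0^1|\cos\pi\theta|^s\,d\theta=\frac1q+O(s^{-1/2}).$$
For a vector over $\overline{\mathbb F}_\ell$, first apply an $\mathbb F_\ell$-linear functional that is nonzero on at least half of its nonzero coordinates. Such a functional exists by averaging. Over $\mathbb C$, apply the Erdős–Littlewood–Offord bound $O(s^{-1/2})$ for $s$ nonzero real coefficients [10] to the real or imaginary part. Thus each fixed $v$ of either kind satisfies
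$$\mathbb P(c\cdot v=0)\le\eta:=2/h.$$

*Kind 2.* Let $q$ be a power of $\ell$. The kernel of $f(B_2)$ modulo $\ell$ has dimension at most $2m\log n$. So its kernel modulo $q$ has at most $q^{2m\log n}$ elements. Summing over $q$ and $f$ gives $2^{o(n)}$ candidate vectors. Each satisfies $Cv=0$ with probability at most $\eta^a$, and the total is negligible.

*Kind 1.* We use the double-sampling argument of Vapnik and Chervonenkis [11]. Append independent uniform rows to $C$ until there are $n^2$ rows. If $Cv=0$ for some $v$ of kind 1, choose such a $v$ depending only on $C$. By Markov's inequality, with conditional probability at least $1/2$, at most $a+2\eta n^2\le3\eta n^2$ rows annihilate $v$.

For any fixed $n^2$ rows, the set of rows annihilating an eigenvector of $B_2$ takes only $n^{O(m)}$ values, over all fields. This follows from Lemma 6 with $k=1$ and Lemma 3. Now permute the rows uniformly at random, which preserves their distribution. A given set of at most $3\eta n^2$ rows covers the first $a$ positions with probability at most $(3\eta)^a$. So the probability in question is at most $2n^{O(m)}(3\eta)^a$, which is negligible. ∎

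Let $\mathcal G$ be the event that the conclusions of Proposition 8(2), Lemma 9 and Lemma 10 all hold. It fails with probability at most $2^{-n+o(n)}$.

**Corollary 11.** On $\mathcal G$ there is no nonzero proper submodule over a field of characteristic $0$ or greater than $h$.

*Proof.* Otherwise there is a nonzero submodule in a single block, say the second. It contains an eigenvector $v$ of $B_2$ with $Cv=0$. This contradicts Lemma 9 or Lemma 10, according to the size of the support of $v$. ∎

## 5. The upper bounds in Theorem 2

For a fixed root,
$$\mathbb P(\min(a,b)<\varepsilon n)\le2^{-(1-\operatorname{ent}(\varepsilon))n+o(n)},\tag{3}$$
where $\operatorname{ent}$ is the binary entropy function. A union bound over the roots costs only a factor $n$. Since $\varepsilon$ can be arbitrarily small, for (a) and (b) it suffices to prove the desired properties on $\mathcal G$.

### Part (a)

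The ring $T_{\mathbb Z}$ contains $M=(I-E_0)A(I-E_0)$ and the block projections $E_1$ and $I-E_0-E_1$. By Corollary 11 and Burnside's theorem, these generate all complex matrices supported on $X\setminus\{x\}$. If $y$ is a neighbour of $x$, the matrix units satisfy $e_{xy}=E_0Ae_{yy}$ and $e_{yx}=e_{yy}AE_0$. Hence $T=M_n(\mathbb C)$.

### Part (c)

Suppose the conclusion of Proposition 8(1) holds. By Burnside's theorem, the ring generated by $M$ and the block projections maps onto $M_{n-1}(\mathbb F_\ell)$ for every prime $\ell$. The additive quotient of $M_{n-1}(\mathbb Z)$ by this ring is finitely generated and divisible by every prime, so it is zero. As in (a), $T_{\mathbb Z}=M_n(\mathbb Z)$.

Take $\varepsilon=1/10$, so that (3) is less than $(3/4)^n$. The upper bound now follows from $\mathbb E\,2^{-a}=\mathbb E\,2^{-b}=(3/4)^{n-1}$.

### Part (b)

Assume $\mathcal G$, and let $\varphi:W\to W'$ be an isomorphism. By (a), $W=V$. Regard $\varphi$ as an $X'\times X$ matrix, possibly rectangular, with $\varphi^{\mathsf T}\varphi=I$. It is rational, because the integer vectors $tx$ with $t\in T_{\mathbb Z}$ span $V$ and have integer images. We show that it is integral. The idea of studying denominators of an intertwining matrix comes from Wang and Xu [12].

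For $z\in X'$ let $\varphi_z=\varphi^{\mathsf T}z$. This vector has norm at most $1$ and is supported on the level of $z$. Also $\varphi_{x'}=x$. Define
$$N=\Big(\mathbb Z^X+\sum_{z\in X'}\mathbb Z\varphi_z\Big)\Big/\mathbb Z^X .$$
The generators are symmetric, so $\varphi^{\mathsf T}$ also intertwines them. Hence $N$ is a finite $M$-invariant subgroup of $(\mathbb Q/\mathbb Z)^{Y_1\cup Y_2}$, and it splits as $N_1\oplus N_2$ along the blocks.

Write $N[q]$ for the subgroup killed by $q$, viewed inside $(\mathbb Z/q)^{Y_1\cup Y_2}$. For a prime $\ell$, the space $N[\ell]$ spans a submodule over $\overline{\mathbb F}_\ell$.

**Step 1: each $N[\ell]$ has dimension at most $2\log n$ and lies in one block, and $N[\ell]=0$ for $\ell>h$.**

We have $|X_1'|=\|A'x'\|^2=\|Ax\|^2=a$. So the level-one block of $\varphi$ is square, and its rows $\varphi_z$, for $z\in X_1'$, are orthonormal.

Any two elements of $N_1[\ell]$ are represented by integer combinations $\lambda,\mu$ of these rows such that $\ell\lambda$ and $\ell\mu$ are integer vectors. Since $\lambda\cdot\mu\in\mathbb Z$, we get $(\ell\lambda)\cdot(\ell\mu)\equiv0\pmod\ell$. Thus $N_1[\ell]$ is totally isotropic, and $N[\ell]$ has codimension at least $a/2$. Proposition 8(2) and Corollary 11 now give the assertions.

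**Step 2: the integer $e=h!$ kills $N$.**

Otherwise, for some prime $\ell\le h$, the $\ell$-primary part of $N$ has exponent greater than $h$. Let $q$ be the least power of $\ell$ exceeding $h$. Then $q\le h^2$, and $N[q]$ has an element of order $q$.

By Step 1, $N[q]$ has at most $2\log n$ generators and lies in one block, say the second. So $C$ kills it. By the Cayley–Hamilton theorem, $f(B_2)$ kills it for some monic $f$ of degree at most $2\log n$.

The reduction of $N[q]$ modulo $\ell$ is nonzero and $M$-invariant. By Lemma 9, the union of the supports of its vectors has more than $\sqrt n$ elements. Hence some generator of $N[q]$ has at least $\sqrt n/(2\log n)\ge n^{1/3}$ unit coordinates. This contradicts Lemma 10.

**Step 3: $N=0$.**

By Steps 1 and 2, $|N|\le e^{2\log n}$. Each $\varphi_z$ lies in $e^{-1}\mathbb Z^X$ and has norm at most $1$, so it has at most $e^2$ nonzero coordinates. The group $N$ is generated by at most $\log|N|$ of the $\varphi_z$, since each new generator at least doubles the subgroup obtained. So all of $N$ is supported on at most
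$$2e^2\log n\,\log e=n^{o(1)}$$
vertices. By Lemma 9, every $N[\ell]$ is zero. Thus $N=0$.

Now $\varphi$ is an integer matrix with orthonormal columns. It therefore sends distinct vertices to distinct vertices, up to sign. By (1), all the signs are positive and every vertex of $\Gamma'$ occurs. Since $\varphi A=A'\varphi$ and $\varphi x=x'$, it is an isomorphism of rooted graphs.

An isomorphism of standard modules restricts to one of principal modules. So this upper bound also holds for recognition by the standard module. ∎

## 6. The lower bounds in Theorem 2

Fix the root $x$.

### Part (a)

Fix two other vertices $y,z$. With probability $2^{-(n-2)}$ they have the same neighbours outside $\{y,z\}$. Conditionally, $\Gamma-z$ is uniform, so $\Gamma$ is connected with probability $1-o(1)$. The transposition of $y$ and $z$ commutes with $T$. Hence $T\ne M_n(\mathbb C)$.

### Part (b)

We use Godsil–McKay switching [13], which Haemers and Spence [14] used in a similar way to count cospectral graphs. Fix a set $S=\{1,2,3,4\}$ not containing $x$. With probability $2^{-n-5}$, the set $S$ is independent, $x$ is adjacent to all of $S$, and every other vertex has an even number of neighbours in $S$. Condition on this event. Then $\Gamma$ is connected with probability $1-o(1)$.

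Let $Q$ act as $\frac12\mathbf 1\mathbf 1^{\mathsf T}-I$ on $\mathbb C^S$ and as the identity on the other vertices. Then $Q$ is symmetric and orthogonal. The matrix $QAQ$ is the adjacency matrix of the graph $\Gamma'$ obtained by replacing each two-element neighbourhood in $S$ by its complement in $S$.

In both graphs $S$ lies on level one, and the same vertices have a neighbour in $S$. So all distances from $x$ are unchanged. The matrix $Q$ fixes $x$ and commutes with every $E_i$. Hence the standard modules, and the principal modules, are isomorphic.

It remains to distinguish the graphs. Let $n_{ij}$ count the vertices whose neighbourhood in $S$ is $\{i,j\}$, and put
$$\alpha=n_{12}-n_{34},\qquad\beta=n_{13}-n_{24},\qquad\gamma=n_{14}-n_{23}.$$
The degrees of the vertices of $S$ differ from their mean by
$$\tfrac12(\alpha+\beta+\gamma),\quad\tfrac12(\alpha-\beta-\gamma),\quad\tfrac12(-\alpha+\beta-\gamma),\quad\tfrac12(-\alpha-\beta+\gamma).$$
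The cubes of these numbers sum to $3\alpha\beta\gamma$. Switching negates the four differences, while preserving the mean and all degrees outside $S$. So the degree sequences differ whenever $\alpha\beta\gamma\ne0$.

Each of $\alpha,\beta,\gamma$ is a sum of $n-5$ independent variables taking the values $1,-1,0$ with probabilities $1/8,1/8,3/4$. It vanishes with probability $O(n^{-1/2})$. Thus $\Gamma'\not\cong\Gamma$ with conditional probability $1-o(1)$.

### Part (c)

Choose $a=n/3+O(1)$ such that $b=n-1-a$ is odd, and condition on a neighbourhood $Y_1$ of size $a$. Modulo $2$, the matrix $B_2$ is alternating of odd order, so it has a nonzero kernel vector $v$. With probability $1-o(1)$ it has no zero column, and then $v$ has at least two nonzero coordinates.

Given such a $B_2$ and $v$, the event $Cv\equiv0\pmod2$ has probability $2^{-a}$. Conditional on it, the rows of $C$ are independent and each entry is unbiased. So $C$ has no zero column with probability at least $1-b2^{-a}$.

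In that case $\Gamma$ is connected and $X_2=Y_2$. The line $\mathbb F_2v$ is invariant under $A,E_0,E_1,E_2$, so $T_{\mathbb Z}\ne M_n(\mathbb Z)$. The total probability is at least
$$(1-o(1))\binom{n-1}{a}2^{-(n-1)}2^{-a}=(3/4+o(1))^n.$$
This completes the proof of Theorem 2. ∎
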